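\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\hreg}{\mathfrak{h}_{\mathrm{reg}}}

\begin{document}

\title[Hamilton's equations and RS models]{Hamilton's equations on cyclic quivers and generalised Ruijsenaars--Schneider models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalykh and Fairon obtained generalisations of the Ruijsenaars--Schneider system from the multiplicative quiver varieties of a framed cyclic quiver. We give a short proof of their result. Its basis is that the vector field of an arbitrary invariant Hamiltonian $f(X,Y)$ takes the form $\dot X=-f_Y(1+YX)$, $\dot Y=f_X(1+XY)$. The commuting families, their complete flows and the Poisson isomorphism with the phase space of the tadpole quiver all follow by the chain rule, and the Darboux coordinates by first-order perturbation of eigenvectors.
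\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kazhdan, Kostant and Sternberg \cite{KKS}, a standard way to solve a many-body problem has been to present it as the reduction of a simple motion of matrices. For the trigonometric Ruijsenaars--Schneider system \cite{RS}, such a presentation was found by Fock and Rosly \cite{FR}, and it fits into the theory of quasi-Hamiltonian reduction \cite{AMM, AKM}. The resulting phase space is the multiplicative quiver variety \cite{CBS} of the tadpole quiver. Van den Bergh \cite{VdB1} constructed a Poisson bracket on such varieties for every quiver.

Chalykh and Fairon \cite{CF} replaced the loop of the tadpole by a cycle with $m$ vertices and arrived at new integrable systems. Their main result, in \cite[Section 4]{CF}, has four parts:
\begin{enumerate}
\item four Poisson-commuting families of functions, for any dimension vector;
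\item explicit and complete Hamiltonian flows;
\item for the dimension vector $(n,\dots,n)$, a Poisson isomorphism between an open part of the variety and the Ruijsenaars--Schneider phase space;
\item Darboux coordinates, and formulas for the Hamiltonians in these coordinates.
\end{enumerate}
The proofs occupy three appendices. Double brackets of the words $x^a$ and $yx^b$ are expanded and reduced modulo commutators. The resulting identities between traces are then matched twice, first with a bracket written in coordinates and then between the two quivers. The later extensions to systems with spin \cite{CF2, F1, F2} also identify Poisson structures by comparing brackets of suitably chosen functions.

The purpose of this paper is to prove (1)--(4) without calculating the bracket of any two words. We keep the Hamiltonian $f(X,Y)$ arbitrary and use its invariance at the very start. Van den Bergh's bivector then collapses to
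\begin{equation*}
\dot X=-f_Y(1+YX)\,,\qquad \dot Y=f_X(1+XY)\,,
\end{equation*}
where $f_X,f_Y$ are the matrix gradients. Parts (1) and (2) are read off by substitution (Theorem \ref{commute} and Proposition \ref{flows}). Part (3) holds because the product of the $X$-arrows around the cycle and the matrix $1+XY$ at one vertex obey the equations of the tadpole (Theorem \ref{iso}). Part (4) requires the derivative of one spectral projector (Proposition \ref{darboux} and Theorem \ref{models}). We also check that the Hamiltonians are functionally independent.

Several ingredients are due to others. For one loop and invertible matrices, the above equations are, up to sign and the order of factors, those given by Arthamonov's modified double bracket for the Kontsevich system \cite{A1, A2}. Calculating with gradients of invariant functions is customary for the quasi-Poisson double of a group, see e.g.\ \cite{Fe}. The coordinates on the tadpole variety and their brackets go back to \cite{FR, Ob}, and the map in (3) is the one from \cite{CF, BEF}. Our contribution is to derive the equations for every cyclic quiver, with no invertibility assumption on $X$ or $Y$, and to deduce the whole result from them. No statement proved in \cite{CF} is used.

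The paper is arranged as follows. Section \ref{prel} recalls the varieties and their bracket and derives Hamilton's equations. Section \ref{tadpole} treats the tadpole quiver and Section \ref{cyclic} the cyclic quivers. Section \ref{final} contains two closing remarks.

\section{Preliminaries}\label{prel}

\subsection{Multiplicative quiver varieties}\label{mqv}
Let $m\ge1$ and $I=\Z/m\Z$. Fix a dimension vector $\alpha=(\alpha_i)_{i\in I}$ and put $\VV_i=\CC^{\alpha_i}$. A representation of the doubled framed cyclic quiver consists of linear maps
\begin{equation*}
X_i:\VV_{i+1}\to\VV_i\,,\quad Y_i:\VV_i\to\VV_{i+1}\quad(i\in I)\,,\qquad V:\CC\to\VV_0\,,\quad W:\VV_0\to\CC\,.
\end{equation*}
We denote an arrow and its matrix by the same letter. As in \cite{VdB1, CF}, the \emph{tail} of an arrow is the vertex at which its matrix takes values. We view $X=\sum_i X_i$, $Y=\sum_i Y_i$ and $VW$ as endomorphisms of $\bigoplus_i\VV_i$, and set
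\begin{equation*}
S=1+XY\,,\qquad T=1+YX\,,\qquad Z=Y+X^{-1}\,,
\end{equation*}
the last one whenever $X$ is invertible. The matrices $S,T$ are block diagonal, and $SX=XT$, $YS=TY$.

Let $R$ be the space of representations for which $S$, $T$ and $1+VW$ are invertible. The group $\Gl_\alpha=\prod_i\Gl(\VV_i)$ acts on $R$ by changes of bases. We order the arrows with a common tail as in \cite{CF}. For $m\ge2$ the order is $Y_{i-1}<X_i$ at the vertex $i$, for $m=1$ it is $X<Y$, and in both cases $V$ comes last at the vertex $0$. The corresponding moment map is
\begin{equation}\label{moment}
\Phi=T^{-1}S\,(1+VW)\quad(m\ge2)\,,\qquad \Phi=S\,T^{-1}(1+VW)\quad(m=1)\,.
\end{equation}
Regard $q\in(\CC^\times)^I$ as the matrix acting on $\VV_i$ by $q_i$. The multiplicative quiver variety is the affine quotient
\begin{equation*}
\MM_{\alpha,q}=\Phi^{-1}(q)/\!/\Gl_\alpha\,.
\end{equation*}
The equation at the framing vertex, $1+WV=\prod_i q_i^{\alpha_i}$, follows from $\Phi=q$ by taking determinants. We write $\MM^0_{\alpha,q}$ for the open subset where $X$ is invertible.

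One calls $q$ \emph{regular} if $\prod_i q_i^{\beta_i}\ne1$ for all roots $\beta$ of the unframed quiver. In this case every point of $\Phi^{-1}(q)$ is a simple representation. Indeed, otherwise some composition factor would vanish at the framing vertex, contradicting \cite[Lemma 1.5, Theorem 1.8]{CBS}. Hence $\MM_{\alpha,q}$ is smooth \cite[Theorem 1.10]{CBS} and the bracket below is symplectic \cite{VdB2}. This is only background: our calculations do not need regularity.

\subsection{The quasi-Poisson bracket}
Put $X_i^*=Y_i$, $V^*=W$ and $a^{**}=a$. Let $\epsilon(a)=1$ for $a=X_i,V$ and $\epsilon(a)=-1$ for $a=Y_i,W$. For a holomorphic function $f$ on an open subset of $R$, define matrices $f_a$ (of the same shape as $a^*$) and $\mu_a(f)$ by
\begin{equation*}
df=\sum_a\tr(f_a\,da)\,,\qquad \mu_a(f)=af_a-f_{a^*}a^*\,.
\end{equation*}
Van den Bergh's bivector \cite[Theorem 6.7.1]{VdB1}, evaluated on $df$ and $dg$, is
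\begin{equation}\label{vdb}
\begin{aligned}
\{f,g\}={}&\frac12\sum_a\epsilon(a)\tr\big((1+a^*a)(f_ag_{a^*}-g_af_{a^*})\big)\\
&-\frac12\sum_{a<b}\tr\big(\mu_a(f)\mu_b(g)-\mu_a(g)\mu_b(f)\big)\,,
\end{aligned}
\end{equation}
where the second sum runs over pairs of arrows with a common tail. By \cite{VdB1}, this is a Poisson bracket on the invariant functions and it descends to $\MM_{\alpha,q}$. Thus the bracket of two functions on $\MM_{\alpha,q}$ is found by extending them to invariant functions on $R$ and applying \eqref{vdb}. This is the definition of the Poisson structure in \cite{CF}.

\subsection{Hamilton's equations}
Let $f$ be a $\Gl_\alpha$-invariant function of $X$ and $Y$ alone, and write $f_X=\sum_i f_{X_i}$, $f_Y=\sum_i f_{Y_i}$. The derivative of any function $g$ along $\delta X=[\eta,X]$, $\delta Y=[\eta,Y]$, $\delta V=\delta W=0$, with $\eta$ block diagonal, is $\tr\eta([X,g_X]+[Y,g_Y])$. So the invariance of $f$ says that the two expressions
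\begin{equation}\label{mu}
\mu:=Xf_X-f_YY=f_XX-Yf_Y
\end{equation}
are equal. Let $D_f$ be the vector field
\begin{equation}\label{ham}
\dot X=-f_YT\,,\qquad \dot Y=f_XS\,,\qquad \dot V=\dot W=0\,.
\end{equation}

\begin{prop}\label{key}
If $m\ge2$, then $\{f,g\}=D_f(g)$ for every function $g$. If $m=1$, the same holds for every invariant function $g$ of $X,Y$.
\end{prop}

\begin{proof}
Let $m\ge 2$. Since $f_V=f_W=0$, the first sum in \eqref{vdb} is the derivative of $g$ along
\begin{equation}\label{first}
\delta X=-\tfrac12(Sf_Y+f_YT)\,,\qquad \delta Y=\tfrac12(f_XS+Tf_X)\,.
\end{equation}
In the second sum we have $\mu_V(f)=0$, while \eqref{mu} gives $\mu_{X_i}(f)=-\mu_{Y_{i-1}}(f)=\mu_i$, the $i$th block of $\mu$. Therefore the two terms with $b=V$ cancel each other, and the pairs $Y_{i-1}<X_i$ contribute
\begin{equation}\label{second}
\frac12\sum_{i\in I}\tr\mu_i\big(\mu_{X_i}(g)+\mu_{Y_{i-1}}(g)\big)=\frac12\tr\mu\big([X,g_X]+[Y,g_Y]\big)\,.
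\end{equation}
This is the derivative of $g$ along $\delta X=\frac12[\mu,X]$, $\delta Y=\frac12[\mu,Y]$. Using one form of $\mu$ in each half of the commutator, we get
\begin{align*}
[\mu,X]&=(Xf_X-f_YY)X-X(f_XX-Yf_Y)=Sf_Y-f_YT\,,\\
[\mu,Y]&=(f_XX-Yf_Y)Y-Y(Xf_X-f_YY)=f_XS-Tf_X\,.
\end{align*}
Adding half of these expressions to \eqref{first} gives \eqref{ham}.

For $m=1$ the arrows $X,Y$ come in the opposite order. The only effect is to change the sign of \eqref{second}, which vanishes when $g$ is an invariant function of $X,Y$.
\end{proof}

We need two other forms of these equations.

\begin{lem}\label{forms}
Along $D_f$ we have
\begin{equation}\label{ST}
\dot S=\mu S\,,\qquad \dot T=\mu T\,.
\end{equation}
If $X$ is invertible and $f'_X,f'_Z$ are the gradients of $f$ in the variables $(X,Z)$, then
\begin{equation}\label{hamZ}
\dot X=-f'_Z\,ZX\,,\qquad \dot Z=f'_X\,XZ\,.
\end{equation}
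\end{lem}

\begin{proof}
By \eqref{mu} and \eqref{ham}, $\dot S=-f_YTY+Xf_XS=\mu S$ and $\dot T=f_XSX-Yf_YT=\mu T$. Next, $S=XZ$, $T=ZX$ and $dZ=dY-X^{-1}dX\,X^{-1}$. Hence $f_Y=f'_Z$ and $f_X=f'_X-X^{-1}f'_ZX^{-1}$. This gives the formula for $\dot X$, and $\dot Z=f_XXZ+X^{-1}f'_ZZ=f'_XXZ$.
\end{proof}

\section{Tadpole quiver}\label{tadpole}

Let $m=1$ and $\alpha_0=n$, and suppose that $t:=q_0$ is not a root of unity. We write $\Cc^0_{n,t}$ for $\MM^0_{\alpha,q}$, and rename $X,Z$ as $A,B$. Both matrices are invertible, and the equation $\Phi=t$ becomes
\begin{equation}\label{rank}
tBA-AB=VW\,AB\,.
\end{equation}
The left-hand side is nonzero because $t^n\ne1$. So it has rank one, and it determines $(V,W)$ up to the action of scalar matrices. We quote from \cite[Section 2]{Ob} that $\Gl_n$ acts freely on the solutions of \eqref{rank} and that $\Cc^0_{n,t}$ is smooth and irreducible of dimension $2n$. Its points are thus the conjugacy classes of pairs $(A,B)\in\Gl_n\times\Gl_n$ with $\operatorname{rank}(tBA-AB)=1$.

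An invariant regular function depends on $V,W$ only through $VW$, which \eqref{rank} expresses in terms of $A,B$. Since $\Gl_n$ is reductive, every regular function on $\Cc^0_{n,t}$ therefore comes from an invariant function $\varphi(A,B)$ on $\Gl_n\times\Gl_n$. By Proposition \ref{key} and \eqref{hamZ}, the bracket of two such functions is
\begin{equation}\label{AB}
\{\varphi,\psi\}=\tr\big(\varphi_A\,AB\,\psi_B-\varphi_B\,BA\,\psi_A\big)\,.
\end{equation}
Interchanging $A$ and $B$ visibly changes the sign of \eqref{AB}. So it defines an anti-Poisson isomorphism $\Cc^0_{n,t}\to\Cc^0_{n,t^{-1}}$, which is the self-duality of Ruijsenaars \cite{R}.

\subsection{Darboux coordinates}
Let $\hreg$ be the set of $x\in(\CC^\times)^n$ with $x_i\ne x_j$ and $x_i\ne tx_j$ for all $i\ne j$. Let $U\subset\Cc^0_{n,t}$ be the open subset where the eigenvalues of $A$ form a point of $\hreg$. For $x\in\hreg$ and $\sigma\in(\CC^\times)^n$ put
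\begin{equation}\label{lax}
A=\diag(x_1,\dots,x_n)\,,\qquad B_{ij}=\frac{(t-1)x_j}{tx_j-x_i}\,\nu_j\,,\qquad \nu_j=\sigma_j\prod_{k\ne j}\Upsilon_{jk}\,,\qquad \Upsilon_{jk}=\frac{x_k-tx_j}{x_k-x_j}\,.
\end{equation}
The matrix $B$ is the Ruijsenaars--Schneider Lax matrix, and $\tr B=\sum_j\nu_j$ is the usual Hamiltonian.

\begin{prop}[cf. \cite{FR, Ob}]\label{darboux}
The formulas \eqref{lax} identify $(\hreg\times(\CC^\times)^n)/S_n$ with the dense open subset $U$, and
\begin{equation}\label{can}
\{x_i,x_j\}=0\,,\qquad \{x_i,\sigma_j\}=\delta_{ij}x_i\sigma_j\,,\qquad \{\sigma_i,\sigma_j\}=0\,.
\end{equation}
\end{prop}

\begin{proof}
For $A=\diag(x)$ with $x\in\hreg$, the rank condition reads $(tx_j-x_i)B_{ij}=a_ib_j$. By Cauchy's determinant formula, such a $B$ is invertible exactly when all $a_i,b_j$ are nonzero. Conjugation by a diagonal matrix then makes all $a_i$ equal to $1$, and $B$ takes the form \eqref{lax} with $\nu_j=B_{jj}$. The inverse map is given by the eigenvalues $x_i$ and by $\nu_i=\tr(\pi_iB)$, where $\pi_i$ are the spectral projectors of $A$. The set $U$ is nonempty, hence dense.

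Locally, $x_i$ and $\nu_i$ are holomorphic functions of the invariants $\tr A^k$ and $\tr A^kB$, so \eqref{AB} applies to them. The first-order perturbation formulas $dx_i=\tr(\pi_i\,dA)$ and $d\pi_i=\sum_{k\ne i}(\pi_i\,dA\,\pi_k+\pi_k\,dA\,\pi_i)/(x_i-x_k)$ give
\begin{equation*}
(x_i)_A=\pi_i\,,\qquad (x_i)_B=0\,,\qquad (\nu_i)_A=\sum_{k\ne i}\frac{\pi_kB\pi_i+\pi_iB\pi_k}{x_i-x_k}\,,\qquad (\nu_i)_B=\pi_i\,.
\end{equation*}
From \eqref{AB} we get $\{x_i,x_j\}=0$ and $\{x_i,\nu_j\}=\delta_{ij}x_i\nu_j$, which imply the first two relations in \eqref{can}. For $i\ne j$ we also get
\begin{equation}\label{nunu}
\{\nu_i,\nu_j\}=\frac{\tr(\pi_jB\pi_i\,AB)}{x_i-x_j}-\frac{\tr(BA\,\pi_jB\pi_i)}{x_j-x_i}=\frac{x_i+x_j}{x_i-x_j}\,B_{ij}B_{ji}\,.
\end{equation}
Finally, $\{h(x),\log\nu_j\}=x_j\partial_jh$ for any function $h$, so
\begin{equation*}
\{\log\sigma_i,\log\sigma_j\}=\frac{\{\nu_i,\nu_j\}}{\nu_i\nu_j}-x_j\partial_j\log\Upsilon_{ij}+x_i\partial_i\log\Upsilon_{ji}\,.
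\end{equation*}
The last two terms add up to
\begin{equation*}
\frac{(t-1)x_ix_j}{x_i-x_j}\left(\frac1{x_j-tx_i}+\frac1{x_i-tx_j}\right)=-\frac{x_i+x_j}{x_i-x_j}\,\frac{B_{ij}B_{ji}}{\nu_i\nu_j}\,,
\end{equation*}
and by \eqref{nunu} they cancel the first.
\end{proof}

\section{Cyclic quivers}\label{cyclic}

We begin with arbitrary $\alpha$ and $q$.

\begin{thm}\label{commute}
For every $m\ge1$, each of the families
\begin{equation*}
\{\tr X^{jm}\}_{j\in\N}\,,\qquad \{\tr Y^{jm}\}_{j\in\N}\,,\qquad \{\tr(1+XY)^j\}_{j\in\Z}\,,\qquad \{\tr(Y+X^{-1})^{jm}\}_{j\in\Z}
\end{equation*}
Poisson commutes, the first three on $\MM_{\alpha,q}$ and the last on $\MM^0_{\alpha,q}$.
\end{thm}

\begin{proof}
Let $j\ne0$ and $k=jm$. We substitute the gradients into \eqref{ham}, or into \eqref{hamZ} for the last family. For $f=\frac1j\tr S^j$ they are $f_X=YS^{j-1}$ and $f_Y=S^{j-1}X$, and in the other cases they are obvious. The vector fields $D_f$ and the matrices \eqref{mu} are as follows:
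\begin{equation}\label{table}
\begin{array}{llll}
f=\frac1k\tr X^k:\quad & \dot X=0\,,\quad & \dot Y=X^{k-1}+X^kY\,,\quad & \mu=X^k\,;\\[3pt]
f=\frac1k\tr Y^k: & \dot Y=0\,, & \dot X=-Y^{k-1}-Y^kX\,,\quad & \mu=-Y^k\,;\\[3pt]
f=\frac1j\tr S^j: & \dot X=-S^jX\,,\quad & \dot Y=YS^j\,, & \mu=0\,;\\[3pt]
f=\frac1k\tr Z^k: & \dot Z=0\,, & \dot X=-Z^kX\,, & \mu=-Z^k\,.
\end{array}
\end{equation}
In the third row $\dot S=0$ by \eqref{ST}. So in each row $D_f$ fixes the matrix whose traces form the family, and Proposition \ref{key} finishes the proof.
\end{proof}

From now on $m\ge2$.

\begin{prop}\label{flows}
The Hamiltonians in \eqref{table} have the following flows with initial point $(X,Y,V,W)$, along which $V$ and $W$ are constant:
\begin{equation*}
\begin{array}{lll}
\frac1k\tr X^k:\quad & X(\tau)=X\,, & Y(\tau)=e^{\tau X^k}Y+X^{-1}(e^{\tau X^k}-1)\,;\\[3pt]
\frac1k\tr Y^k: & Y(\tau)=Y\,, & X(\tau)=e^{-\tau Y^k}X+Y^{-1}(e^{-\tau Y^k}-1)\,;\\[3pt]
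\frac1j\tr S^j: & X(\tau)=e^{-\tau S^j}X\,,\quad & Y(\tau)=Ye^{\tau S^j}\,;\\[3pt]
\frac1k\tr Z^k: & Z(\tau)=Z\,, & X(\tau)=e^{-\tau Z^k}X\,.
\end{array}
\end{equation*}
Here $z^{-1}(e^{\pm\tau z^k}-1)$ is read as an entire function of $z$. The first three flows are complete on $\MM_{\alpha,q}$, and the last is complete on $\MM^0_{\alpha,q}$.
\end{prop}

\begin{proof}
In each row of \eqref{table} the equations are linear with constant coefficients, and the stated formulas solve them for all $\tau\in\CC$. In the last row $X(\tau)$ stays invertible. In each row $\mu$ is constant, so \eqref{ST} gives $S(\tau)=e^{\tau\mu}S$ and $T(\tau)=e^{\tau\mu}T$. Hence these matrices stay invertible and $\Phi=T^{-1}S(1+VW)$ is constant. The flows are $\Gl_\alpha$-equivariant, so they descend to the quotient.
\end{proof}

\subsection{Coordinates and Poisson bracket}
Now let $\alpha_i=n$ for all $i$, and write $\Cc_{n,q}(m)$ and $\Cc^0_{n,q}(m)$ for $\MM_{\alpha,q}$ and $\MM^0_{\alpha,q}$. Put $t_s=q_0\cdots q_s$ for $0\le s\le m-1$. We assume that $t:=t_{m-1}$ is not a root of unity, which is the case for regular $q$. Define two endomorphisms of $\VV_0$ by
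\begin{equation}\label{defAB}
A=X_0X_1\cdots X_{m-1}\,,\qquad B=q_0^{-1}(1+X_0Y_0)\,.
\end{equation}

\begin{thm}\label{iso}
The formulas \eqref{defAB} define an isomorphism of Poisson varieties $\Cc^0_{n,q}(m)\to\Cc^0_{n,t}$. Its inverse is given, with $Z_s=Y_s+X_s^{-1}$, by
\begin{equation}\label{slice}
X_s=1\,,\quad Z_s=t_sB\quad(0\le s\le m-2)\,,\qquad X_{m-1}=A\,,\quad Z_{m-1}=tA^{-1}B\,.
\end{equation}
\end{thm}

\begin{proof}
For invertible $X$, the equation $\Phi=q$ reads
\begin{equation*}
X_sZ_s=q_sZ_{s-1}X_{s-1}\quad(1\le s\le m-1)\,,\qquad X_0Z_0(1+VW)=q_0Z_{m-1}X_{m-1}\,.
\end{equation*}
There is a unique change of bases in $\VV_1,\dots,\VV_{m-1}$ which makes $X_0=\dots=X_{m-2}=1$. It depends regularly on the point, and the remaining symmetry is the diagonal $\Gl_n$. The equations with $s\ge1$ then give \eqref{slice}, and the last one becomes $tBA-AB=AB\,VW$. This is \eqref{rank} with $ABV$ and $W(AB)^{-1}$ in place of $V$ and $W$. Hence we have an isomorphism of varieties.

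Let $\varphi(A,B)$ be an invariant function, and let $f$ be its pull-back to $R$ under \eqref{defAB}. Then $f$ is an invariant function of $X,Y$, and since $m\ge2$,
\begin{equation*}
f_{Y_0}=q_0^{-1}\varphi_BX_0\,,\qquad f_{Y_s}=0\quad(s\ne0)\,,\qquad f_{X_{m-1}}=\varphi_AX_0\cdots X_{m-2}\,.
\end{equation*}
By \eqref{ham}, $\dot X_0=-q_0^{-1}\varphi_BX_0(1+Y_0X_0)=-\varphi_BBX_0$, and $\dot X_s=0$ for $s\ne0$. By \eqref{mu}, the block of $\mu$ at the vertex $0$ is $f_{X_{m-1}}X_{m-1}-Y_{m-1}f_{Y_{m-1}}=\varphi_AA$. Together with \eqref{ST}, this gives
\begin{equation*}
\dot A=-\varphi_B\,BA\,,\qquad \dot B=\varphi_A\,AB\,.
\end{equation*}
So the bracket of $f$ with the pull-back of any invariant $\psi(A,B)$ is $\tr(\psi_A\dot A+\psi_B\dot B)$, which is \eqref{AB}. All regular functions on $\Cc^0_{n,t}$ are of this form, so the map is Poisson.
\end{proof}

Combining this with Proposition \ref{darboux}, we obtain coordinates $x_i,\sigma_i$ satisfying \eqref{can} on a dense open subset of $\Cc^0_{n,q}(m)$.

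\begin{rem}
For regular $q$ the smooth variety $\Cc_{n,q}(m)$ is connected \cite[Section 5]{BEF}, so this chart is dense in the whole of $\Cc_{n,q}(m)$. Here and in Section \ref{tadpole}, connectedness serves only to pass from nonempty open sets to dense ones. It plays no part in determining the brackets.
\end{rem}

\subsection{Generalised Ruijsenaars--Schneider models}
With $A,B$ as in \eqref{lax}, define
\begin{equation*}
G_{m,j}=\tr(A^{-1}B^m)^j\,,\qquad H_{m,j}=\tr\big(A^{-1}P(B)\big)^j\,,\qquad P(z)=\prod_{s=0}^{m-1}(z-t_s^{-1})\,.
\end{equation*}

\begin{thm}\label{models}
Put $c=t_0\cdots t_{m-1}$. In the coordinates $x,\sigma$, the families of Theorem \ref{commute} are
\begin{align*}
\tr X^{jm}&=m\tr A^j\,, & \tr(1+XY)^j&=\Big(\sum_{s=0}^{m-1}t_s^j\Big)\tr B^j\,,\\
\tr Y^{jm}&=mc^jH_{m,j}\,, & \tr(Y+X^{-1})^{jm}&=mc^jG_{m,j}\,.
\end{align*}
In particular,
\begin{equation}\label{explicit}
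G_{m,1}=\sum_{1\le j_0,\dots,j_{m-1}\le n}x_{j_0}^{-1}\prod_{s\in I}\Bigg(\sigma_{j_s}\,\frac{t-1}{t-x_{j_s}x_{j_{s+1}}^{-1}}\prod_{a\ne j_s}\Upsilon_{j_sa}\Bigg)\,,
\end{equation}
and $H_{m,1}=\sum_{l=0}^m p_l\,G_{l,1}$, where $P(z)=\sum_l p_lz^l$ and $G_{l,1}=\tr(A^{-1}B^l)$. Each of the sets $\{\tr A^j\}$, $\{\tr B^j\}$, $\{G_{m,j}\}$, $\{H_{m,j}\}$ with $1\le j\le n$ is a Liouville integrable system on $\Cc^0_{n,q}(m)$.
\end{thm}

\begin{proof}
The $m$ diagonal blocks of $X^{jm}$ have equal traces, and the same is true for $Y^{jm}$ and $Z^{jm}$. By \eqref{slice}, the blocks of $X^m$, $Z^m$ and $Y^m$ at the vertex $0$ are
\begin{equation*}
A\,,\qquad Z_{m-1}\cdots Z_0=c\,A^{-1}B^m\,,\qquad Y_{m-1}\cdots Y_0=A^{-1}\prod_{s=0}^{m-1}(t_sB-1)=c\,A^{-1}P(B)\,.
\end{equation*}
The blocks of $1+XY$ are $X_sZ_s=t_sB$. This gives the four formulas, and \eqref{explicit} is $\tr(A^{-1}B^m)$ written out in matrix entries.

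Each set commutes by Theorem \ref{commute}, or directly by \eqref{AB} in the case of $\tr B^j$. It remains to prove independence, which we may do on $\Cc^0_{n,t}$. The functions $\tr A^j$, $1\le j\le n$, have independent differentials on $U$, and so do the functions $\tr A^{-j}$. For a nonzero polynomial $p$, consider the maps
\begin{equation*}
(A,B)\mapsto(B^{-1},A)\,,\qquad (A,B)\mapsto(p(B)^{-1}A,B)\,.
\end{equation*}
They multiply $tBA-AB$ by invertible matrices, so they preserve its rank. The first is therefore an automorphism of $\Cc^0_{n,t}$. The second is an automorphism of the open subset $\det p(B)\ne0$, which is nonempty since $B$ can be rescaled. They pull $\tr A^{-j}$ back to $\tr B^j$ and $\tr(A^{-1}p(B))^j$, respectively. As $\Cc^0_{n,t}$ is irreducible, these functions are independent on a dense open subset. It remains to take $p(z)=z^m$ and $p=P$.
\end{proof}

\section{Further remarks}\label{final}

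The proof of Proposition \ref{key} uses only two facts about the framing: $f$ does not depend on it, and it comes last in the order at its vertex. So \eqref{ham}, Theorem \ref{commute} and Proposition \ref{flows} hold unchanged for any number of framing arrows at any vertices, provided they are ordered after the arrows of the cycle. Such framings lead to the spin systems of \cite{F1, F2}.

We have dealt only with the classical systems. Their comparison with twisted Macdonald--Ruijsenaars operators and cyclotomic double affine Hecke algebras, made in \cite[Section 5]{CF} and \cite{BEF}, is a separate matter which we do not revisit.

\end{document}
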